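\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\hol}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal decay rates under fractional noise]{Decay rates of optimal order for stochastic evolution equations driven by fractional Brownian motion with Hurst parameter in $(1/2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider semilinear evolution equations whose drift contracts at rate $\gamma$, perturbed by a multiplicative fractional Brownian noise of intensity $\sigma$ and Hurst parameter $H\in(1/2,1)$. Each solution decays almost surely at rate at least $\gamma-C_H\sigma^{1/H}$, where $C_H$ depends on $H$ alone. For small noise, a loss of the same order holds uniformly on bounded sets of initial conditions. An example shows that this order is optimal.
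\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the decay of solutions to
\begin{equation}\label{eq}
du(t)=(Au(t)+F(u(t)))\,dt+G(u(t))\,dB^H(t),\qquad u(0)=u_0,
\end{equation}
in a separable Hilbert space $V$. Here $A$ is negative and self-adjoint, $F$ and $G$ are Lipschitz with constants $c_{DF}$, $c_{DG}$ and vanish at zero, and $B^H$ is a fractional Brownian motion (fBm) with covariance operator $Q$ and Hurst parameter $H\in(1/2,1)$. Let $\gamma$ be the dissipativity constant of $A+F$ and let $\sigma=c_{DG}\,{\rm tr}(Q)^{1/2}$. Without noise, solutions decay at rate at least $\gamma$. We ask how much of this rate the noise can destroy.

For Brownian noise the answer is classical, see \cite{Kha}. It\^o's formula shows that the loss is at most $\sigma^2/2$, however large the drift may be. For $H>1/2$, Duc, Garrido-Atienza, Neuenkirch and Schmalfu\ss{} \cite[Theorem 7]{DGNS} proved exponential stability of \eqref{eq}, uniformly on bounded sets, by a stopping time argument. They need $\lambda>c_Sc_{DF}$, where $\lambda$ lies below the first eigenvalue $\lambda_1$ of $-A$ and $c_S\ge1$ is a semigroup constant. They also need ${\rm tr}(Q)$ to be small in terms of all the coefficients.

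The theory has since grown in several directions. In finite dimensions, global stability under small noise was obtained by Lyapunov's direct method in \cite{DHC19,Duc}. Duc, Hong and Cong \cite{DHC24} proved local stability of stationary solutions of rough equations under a one-sided condition on the drift, and Duc and Jost \cite{DJ} developed Lyapunov functions for rough systems. In infinite dimensions, Hesse \cite{Hes} and Ghani Varzaneh and Riedel \cite{GR} proved local stability for rough evolution equations. These works estimate the noise term path by path. To our knowledge, the true size of the loss has not been determined, and no smallness condition for \eqref{eq} has been found that involves only $\gamma$, $\sigma$ and $H$.

We settle both points. Under the assumptions on the coefficients made in \cite{DGNS}, Theorem \ref{main} states that for every $u_0$, almost surely,
\[
\limsup_{t\to\infty}\frac1t\log\|u(t)\|\le-\gamma+C_H\sigma^{1/H}.
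\]
The constant depends neither on $A$, $F$, $G$ nor on the dimension. The theorem also gives the uniform conclusion of \cite{DGNS} whenever $\gamma>0$ and the noise is small. In that case the loss is at most $C_H(N\sigma^2)^{1/(2H)}$, where $N$ counts the low eigenvalues of $-A$. Theorem \ref{sharp} exhibits a fixed equation whose loss is at least $\sigma^{1/H}/20$ for all small $\sigma$. Thus both bounds have the optimal order in $\sigma$, and the noise level up to which decay is guaranteed is $\gamma^H$, up to constants depending on $H$.

The proof compares the solution with the deterministic flow, restarted at the left endpoint of each dyadic interval. The flow is a contraction, so these approximations can be sewn together without a quantitative bound on their time regularity, which is where the size of the drift would enter. The dyadic expansion is that of the sewing lemma \cite{Gub}. The bound for integrals of functions known in advance (Lemma \ref{gauss}) is a variant of an estimate of Hairer and Li \cite{HL}, who combined it with L\^e's stochastic sewing lemma \cite{Le}. For related uses of sewing with dissipative drifts, see \cite{BW,DHL}. The uniform statement also uses Dudley's chaining and a covering argument from the theory of exponential attractors \cite{EFNT}.

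Section \ref{s2} contains the assumptions and an energy inequality. In Section \ref{s3} we state the main theorem and reduce it to two conditions on the driving path. These are verified for fBm in Section \ref{s4}. Section \ref{s5} compares the result with the deterministic equation and proves its optimality.

\section{Analytic preliminaries. Mild solutions and an energy inequality}\label{s2}

Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $V$, and $L_2(V)$ for the Hilbert--Schmidt operators. We assume the following.
\begin{itemize}
\item[{\bf(A1)}] $A$ is self-adjoint and strictly negative, with compact inverse. It generates the semigroup $S$, and $-Ae_i=\lambda_ie_i$ for an orthonormal basis $(e_i)$, with $0<\lambda_1\le\lambda_2\le\cdots$.
\item[{\bf(A2)}] $F:V\to V$ is Lipschitz with constant $c_{DF}$, and $F(0)=0$.
\item[{\bf(A3)}] $G:V\to L_2(V)$ is of class $C^2$, its first two derivatives are bounded by $c_{DG}$ and $c_{D^2G}$, and $G(0)=0$.
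\end{itemize}
The noise is $B^H=\sum_i\sqrt{q_i}\,\beta_i^H\tilde e_i$, where $Q\tilde e_i=q_i\tilde e_i$ for an orthonormal basis $(\tilde e_i)$, ${\rm tr}(Q)<\infty$, and the $\beta_i^H$ are independent standard scalar fBms. Let $\gamma\in\RR$ satisfy
\begin{equation}\label{diss}
(A(x-y)+F(x)-F(y),x-y)\le-\gamma\|x-y\|^2,\qquad x,y\in D(A).
\end{equation}
The value $\gamma=\lambda_1-c_{DF}$ is always admissible. Put
\[
\sigma=c_{DG}\,{\rm tr}(Q)^{1/2},\qquad\Lambda=\lambda_1+c_{DF},\qquad N=\#\{i:\lambda_i\le12\Lambda\}\ge1 .
\]
Taking $x=e_1$, $y=0$ in \eqref{diss} shows that $\gamma\le\Lambda$. We assume $\sigma>0$. After dividing $G$ and multiplying $B^H$ by $c_{DG}$, we may suppose in all proofs that $c_{DG}=1$ and ${\rm tr}(Q)=\sigma^2$.

Fix $1/2<\beta<\beta'<H$ in terms of $H$. \emph{The letter $C$ denotes constants depending only on $H$}, and $C_p$ may also depend on $p$. For $I=[s,t]$, let $\hol\omega_{\beta',I}$ be the H\"older seminorm, and let $C^\beta_\beta(I)$ be the space of continuous functions for which
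\[
\|g\|_{\beta,\beta,I}=\|g\|_{\infty,I}+\sup_{s<q<r\le t}(q-s)^\beta\frac{\|g(r)-g(q)\|}{(r-q)^\beta}
\]
is finite. Let $\omega$ be a locally $\beta'$-H\"older path. For H\"older integrands, the fractional integral used in \cite{DGNS} is the Young integral \cite{You,Zah}, and
\begin{equation}\label{young}
\Big|\int_I(g,d\omega)-(g(s),\omega(t)-\omega(s))\Big|\le C\hol g_{\beta,I}\hol\omega_{\beta',I}|I|^{\beta+\beta'}.
\end{equation}
Summing \eqref{young} over the intervals $[s+2^{-k-1}|I|,s+2^{-k}|I|]$ defines the integral for $g\in C^\beta_\beta(I)$ and gives
\begin{equation}\label{dyoung}
\Big|\int_I(g,d\omega)\Big|\le C\|g\|_{\beta,\beta,I}\hol\omega_{\beta',I}|I|^{\beta'}.
\end{equation}

We use the following known facts, see \cite{CGGS} and \cite[Lemmas 1, 2 and Theorem 3]{DGNS}.

\begin{theorem}\label{wp}
For each $u_0\in V$ there is a unique function $u$, belonging to $C^\beta_\beta([0,T])$ for all $T$, such that $u(0)=u_0$ and, for $0\le s\le t$,
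\[
u(t)=S(t-s)u(s)+\int_s^tS(t-r)F(u(r))\,dr+\int_s^tS(t-r)G(u(r))\,d\omega(r).
\]
The value $u(t)$ is continuous in $u_0$ and measurable in $\omega|_{[0,t]}$. On $I=[s,t]$,
\begin{gather}
\|S(\cdot-s)x\|_{\beta,\beta,I}\le C\|x\|,\qquad
\Big\|\int_s^\cdot S(\cdot-r)g(r)\,dr\Big\|_{\beta,\beta,I}\le C|I|\,\|g\|_{\infty,I},\label{conv1}\\
\Big\|\int_s^\cdot S(\cdot-r)G(u(r))\,d\omega(r)\Big\|_{\beta,\beta,I}\le Cc_{DG}|I|^{\beta'}\hol\omega_{\beta',I}\|u\|_{\beta,\beta,I}.\label{conv2}
\end{gather}
\end{theorem}

The constants in \eqref{conv1} and \eqref{conv2} do not depend on $A$. Indeed, $A$ enters only through the bounds $\|(-A)^\delta S(t)\|\le t^{-\delta}$ for $0\le\delta\le2$ and $\|(S(t)-{\rm id})(-A)^{-\delta}\|\le t^\delta$ for $0\le\delta\le1$. Both follow from the spectral theorem.

Let $\Phi_t$ be the solution operator of the equation without noise. Then $\Phi_t0=0$, and \eqref{diss} gives the classical estimate
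\begin{equation}\label{contr}
\|\Phi_tx-\Phi_ty\|\le e^{-\gamma t}\|x-y\|.
\end{equation}

\begin{lemma}\label{local}
{\rm(a)} If $\Lambda h\le1$, then $\|\Phi_\cdot x-\Phi_\cdot y\|_{\beta,\beta,[0,h]}\le C\|x-y\|$.

{\rm(b)} There is $\kappa_0>0$, depending only on $H$, with the following property. If $I=[s,t]$, $\Lambda|I|\le1$ and $\kappa:=|I|^{\beta'}\hol\omega_{\beta',I}\le\kappa_0$, then $\|u-\Phi_{\cdot-s}u(s)\|_{\infty,I}\le C\kappa\|u(s)\|$.

{\rm(c)} For $s$ in a compact subset of $(0,\infty)$, the functions $r\mapsto\Phi_ru(s)$ are uniformly $\beta$-H\"older on $[0,1]$. Their H\"older constant may depend on all the data.
\end{lemma}

\begin{proof}
Since $\|S(t)\|\le1$, Gronwall's lemma gives $\|\Phi_tx-\Phi_ty\|\le e\|x-y\|$ for $t\le h$. Now \eqref{conv1} yields (a).

For (b), Gronwall's lemma and \eqref{conv2} give $\|u-\Phi_{\cdot-s}u(s)\|_{\infty,I}\le C\kappa\|u\|_{\beta,\beta,I}$. Together with \eqref{conv1} and \eqref{conv2}, this implies
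\[
\|u\|_{\beta,\beta,I}\le C\|u(s)\|+C\|u\|_{\infty,I}+C\kappa\|u\|_{\beta,\beta,I}\le C\|u(s)\|+C\kappa\|u\|_{\beta,\beta,I}.
\]
For small $\kappa_0$ the last term can be absorbed, and (b) follows.

For (c), note that $u$ is locally $\beta$-H\"older on $(0,\infty)$. By (b), $\|\Phi_hu(s)-u(s)\|=O(h^\beta)$ as $h\to0$, uniformly in $s$. By \eqref{contr}, $\|\Phi_{r+h}u(s)-\Phi_ru(s)\|\le e^{-\gamma r}\|\Phi_hu(s)-u(s)\|$.
\end{proof}

\begin{lemma}\label{energy}
Let $0<s<t\le s+1$ and $z(r)=u(r)-\Phi_{r-s}u(s)$. Then
\[
e^{2\gamma t}\|z(t)\|^2\le2\int_s^te^{2\gamma r}\big(G(u(r))^*z(r),d\omega(r)\big).
\]
\end{lemma}

\begin{proof}
Let $\varphi=u-z$ and let $P_n$ project onto the span of $e_1,\dots,e_n$. Projecting the mild equations shows that $P_nz$ solves the finite-dimensional Young equation
\[
dP_nz=\big(AP_nz+P_n(F(u)-F(\varphi))\big)dr+P_nG(u)\,d\omega,\qquad P_nz(s)=0.
\]
Apply the chain rule to $e^{2\gamma r}\|P_nz\|^2$, and use \eqref{diss} with $x=P_nu$, $y=P_n\varphi$. This gives
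\[
e^{2\gamma t}\|P_nz(t)\|^2\le2\int_s^te^{2\gamma r}(G(u)^*P_nz,d\omega)+2c_{DF}\int_s^te^{2\gamma r}\big(\|u-P_nu\|+\|\varphi-P_n\varphi\|\big)\|z\|\,dr.
\]
The last integral tends to zero. By Lemma \ref{local}(c), the functions $P_nz$ are uniformly $\beta$-H\"older. They converge uniformly to $z$, hence also in every H\"older norm of exponent less than $\beta$. So the Young integrals converge.
\end{proof}

\section{Exponential stability of the trivial solution}\label{s3}

\begin{definition}
For a bounded set $\bB\subset V$ of initial conditions, let
\[
\chi(\bB)=\limsup_{t\to\infty}\frac1t\log\sup_{u_0\in\bB}\|u(t)\|.
\]
The trivial solution is exponentially stable on $\bB$ with rate $\rho>0$ if $\chi(\bB)<-\rho$.
\end{definition}

In that case $e^{\rho t}\|u(t)\|\to0$ uniformly on $\bB$, which is the conclusion of \cite[Theorem 7]{DGNS}. Our main result is the following.

\begin{theorem}\label{main}
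For each $H\in(1/2,1)$ there is a constant $C_H\ge1$, depending only on $H$, such that the following holds under {\bf(A1)}--{\bf(A3)}.
\begin{itemize}
\item[(i)] For every $u_0\in V$, almost surely,
\[
\chi(\{u_0\})\le-\gamma+C_H\sigma^{1/H}.
\]
\item[(ii)] If $\gamma>C_H\sigma\Lambda^{1-H}$, then almost surely, for all bounded sets $\bB\subset V$,
\[
\chi(\bB)\le-\gamma+C_H\min\big\{\sigma\Lambda^{1-H},\,(N\sigma^2)^{1/(2H)}\big\}.
\]
\end{itemize}
\end{theorem}

The rest of this section is deterministic. To remove the factor $e^{-\gamma t}$, set
\[
v(t)=e^{\gamma t}u(t),\qquad\Psi_{s,t}x=e^{\gamma t}\Phi_{t-s}(e^{-\gamma s}x),\qquad f_r(x,z)=e^{\gamma r}G(e^{-\gamma r}x)^*(x-z).
\]
The maps $\Psi_{s,t}$ are $1$-Lipschitz, fix the origin, and satisfy $\Psi_{r,t}\Psi_{s,r}=\Psi_{s,t}$. We give $V^2$ the maximum norm and let $\Psi$ act on it componentwise. Since $c_{DG}=1$ and $G(0)=0$,
\begin{equation}\label{flip}
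\|f_r(X)-f_r(X')\|\le4M\|X-X'\|\qquad\text{if }X,X'\in V^2,\ \|X\|,\|X'\|\le M.
\end{equation}
Let $\bB$ be a single nonzero point or a closed ball centered at zero, and put
\[
b(t)=\sup_{u_0\in\bB}\,\sup_{r\le t}\|v(r)\|,\qquad\text{so that}\qquad\chi(\bB)\le-\gamma+\limsup_{t\to\infty}\frac{\log b(t)}t.
\]

\begin{lemma}\label{crude}
If $I=[s,t]$, $\Lambda|I|\le1$ and $\kappa=|I|^{\beta'}\hol\omega_{\beta',I}$, then $b(t)\le b(s)e^{C(\kappa+\kappa^2)}$. In particular, $b$ is finite.
\end{lemma}

\begin{proof}
If $\kappa\le\kappa_0$, then Lemma \ref{local}(b) and $\gamma|I|\le1$ give $\|v\|_{\infty,I}\le(1+C\kappa)\|v(s)\|$. Otherwise, apply this on each of $\lceil(\kappa/\kappa_0)^{1/\beta'}\rceil\le C\kappa^2$ equal subintervals.
\end{proof}

For an integer $n\ge1$, let $\dD_n$ be the family of dyadic subintervals of $[n,n+1]$, including $[n,n+1]$ itself. An interval $J=[s_J,t_J]\in\dD_n$ has midpoint $m_J$, left half $J_-$ and right half $J_+$. Define the restarted flow and its error by
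\[
\varphi^J(r)=\Psi_{s_J,r}v(s_J),\qquad d(J)=\|v(t_J)-\varphi^J(t_J)\|.
\]
For $J\subset I$ in $\dD_n$, let
\begin{equation}\label{Delta}
\Delta(I,J)=\int_{J_+}\big(f_r(\varphi^{J_+}(r),\varphi^I(r))-f_r(\varphi^J(r),\varphi^I(r)),\,d\omega(r)\big).
\end{equation}
We impose two conditions on the path $\omega$.
\begin{itemize}
\item[{\bf(S1)}] There are numbers $Z_n\ge1$ such that, for all large $n$, all $u_0\in\bB$ and all $J\subset I$ in $\dD_n$,
\[
|\Delta(I,J)|\le Z_n\,b(t_I)\big(d(J_-)+b(t_I)|J|^\beta\big)|J|^\beta.
\]
\item[{\bf(S2)}] $\limsup_{n\to\infty}\frac1n\sum_{k=1}^nZ_k^2\le D$.
\end{itemize}

\begin{remark}
The integrand in \eqref{Delta} is determined by the solution up to the time $m_J$ at which the integration starts. By \eqref{flip}, it is bounded by $4b(m_J)d(J_-)$. It may oscillate very fast, so a pathwise estimate of $\Delta(I,J)$ involves the size of the drift. The probabilistic estimate of Section \ref{s4} does not.
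\end{remark}

\begin{theorem}\label{path}
Under {\bf(S1)} and {\bf(S2)}, $\limsup_{t\to\infty}t^{-1}\log b(t)\le CD$.
\end{theorem}

\begin{proof}
Fix a large $n$, a point $u_0\in\bB$ and $I\in\dD_n$. For dyadic $J\subset I$, put $\Xi(J)=\int_J(f_r(\varphi^J,\varphi^I),d\omega)$. Then $\Xi(I)=0$. Since $\varphi^{J_-}=\varphi^J$, we also have
\[
\Xi(J_-)+\Xi(J_+)-\Xi(J)=\Delta(I,J).
\]
The function $f_r(v,\varphi^I)-f_r(\varphi^J,\varphi^I)$ vanishes at $s_J$. By Lemma \ref{local}(c), it is $\beta$-H\"older on $J$, uniformly in $J$. By \eqref{young}, its integral over $J$ is $O(|J|^{\beta+\beta'})$. As $\beta+\beta'>1$, the sum of $\Xi(J)$ over the $k$-th dyadic generation converges to $\int_I(f_r(v,\varphi^I),d\omega)$. Telescoping and Lemma \ref{energy} give
\begin{equation}\label{expansion}
d(I)^2\le2\int_I(f_r(v,\varphi^I),d\omega)\le2\sum_{J\subset I}|\Delta(I,J)|.
\end{equation}

Now fix $K\in\dD_n$, and set $M=b(t_K)$ and $E=\sup_{I\subset K}d(I)|I|^{-\beta}$. By Lemma \ref{local}(c), $E<\infty$. For $I\subset K$, \eqref{expansion} and {\bf(S1)} yield
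\[
d(I)^2\le2Z_nM(E+M)\sum_{J\subset I}|J|^{2\beta}=c\,Z_nM(E+M)|I|^{2\beta},\qquad c=\frac2{1-2^{1-2\beta}}.
\]
Hence $E^2\le cZ_nM(E+M)$, and so $E\le2cZ_nM$.

For a dyadic point $t\in K$, the interval $[s_K,t]$ is a union of consecutive dyadic intervals $J\subset K$, with at most one of each length. On each of them, $\|v(t_J)\|\le\|v(s_J)\|+d(J)$. By continuity,
\[
\|v\|_{\infty,K}\le\|v(s_K)\|+(1-2^{-\beta})^{-1}E|K|^\beta.
\]
Taking the supremum over $u_0\in\bB$, we obtain
\[
b(t_K)\le b(s_K)+c'Z_n|K|^\beta\,b(t_K),\qquad c'=2c(1-2^{-\beta})^{-1}.
\]
Thus $b$ at most doubles on $K$ if $c'Z_n|K|^\beta\le1/2$. The interval $[n,n+1]$ splits into at most $2(2c'Z_n)^{1/\beta}\le CZ_n^2$ such intervals. Therefore $\log b(n+1)-\log b(n)\le CZ_n^2$. We conclude by {\bf(S2)} and the monotonicity of $b$.
\end{proof}

\section{Analysis of the fractional noise}\label{s4}

We now take $\omega=B=B^H$. Since Theorem \ref{main} concerns only the law of $B$, we may use the representation of Mandelbrot and Van Ness \cite{MvN},
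\[
B(t)=c_H\int_\RR\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\,dW(r),
\]
where $W$ is a two-sided $Q$-Wiener process. Let $\fF_t$ be the completed $\sigma$-algebra generated by the increments of $W$ before time $t$. The solutions and $b$ are adapted. Every nonzero time shift of the increments of $W$ is ergodic. Kolmogorov's criterion and self-similarity give
\begin{equation}\label{kolm}
\EE\big(|I|^{\beta'}\hol B_{\beta',I}\big)^p\le C_p(\sigma|I|^H)^p,\qquad p\ge1.
\end{equation}

For $t>m$, write $B(t)-B(m)=\bar B_m(t)+\tilde B_m(t)$, where $\bar B_m$ comes from the integral over $(-\infty,m]$. Then $\tilde B_m$ is independent of $\fF_m$. The process $\bar B_m$ is $\fF_m$-measurable and smooth on $(m,\infty)$, with Gaussian derivative
\[
\bar B_m'(t)=c_H(H-\tfrac12)\int_{-\infty}^m(t-r)^{H-3/2}\,dW(r),\qquad\EE\|\bar B_m'(t)\|^2=C\sigma^2(t-m)^{2H-2}.
\]
By Minkowski's inequality,
\begin{equation}\label{Y}
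Y(m,h):=h^{-H}\int_m^{m+h}\|\bar B_m'(t)\|\,dt\qquad\text{satisfies}\qquad\EE\,Y(m,h)^p\le C_p\sigma^p.
\end{equation}
We abbreviate $Y_J=Y(m_J,|J|/2)$ and $L_n=\hol B_{\beta',[n,n+1]}$.

\begin{lemma}\label{gauss}
Let $m\le m'<m+h$, and let $a$ be an $\fF_m$-measurable random function with paths in $C^\beta_\beta([m',m+h])$. There is an $\fF_{m+h}$-measurable variable $\zeta(a)$ such that, almost surely,
\[
\Big|\int_{m'}^{m+h}(a,dB)\Big|\le\|a\|_\infty h^H\big(Y(m,h)+|\zeta(a)|\big),\qquad\EE\big[e^{\zeta(a)^2/(4\sigma^2)}\,\big|\,\fF_m\big]\le\sqrt2.
\]
\end{lemma}

\begin{proof}
Dividing by $\|a\|_\infty$ where it is nonzero, we may assume $\|a\|_\infty\le1$. The integral is the limit of Riemann sums over $[m'+\delta,m+h]$, as first the mesh and then $\delta$ tend to zero. The sums against $\bar B_m$ converge and are bounded by $h^HY(m,h)$. Hence the sums against $\tilde B_m$ converge as well. Call their limit $h^H\zeta(a)$.

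Given $\fF_m$, a sum against $\tilde B_m$ is a centered Gaussian variable with frozen coefficients $a_k$. Because $\bar B_m$ and $\tilde B_m$ are independent, its variance is at most that of the same sum against $B$. Writing $\delta_k\beta^H$ for the increments of a scalar fBm, this is
\[
\sum_{k,l}(Qa_k,a_l)\,\EE[\delta_k\beta^H\delta_l\beta^H]\le\sigma^2\sum_{k,l}\EE[\delta_k\beta^H\delta_l\beta^H]\le\sigma^2h^{2H}.
\]
Here we used that the increments are positively correlated for $H>1/2$. The exponential bound follows from the conditional Fatou lemma.
\end{proof}

Put $\varepsilon=(\beta'-\beta)/2$. We call a family $(\zeta_J)$ of nonnegative variables \emph{admissible} if $\zeta_J$ is $\fF_{t_J}$-measurable and $\EE[\zeta_J^p|\fF_{m_J}]\le C_p$ for all $J$ and all $p\ge1$.

\begin{lemma}\label{lln}
Let $\sigma\le1$ and let $(\zeta_J)$ be admissible. Suppose that almost surely, for all large $n$, all $u_0\in\bB$ and all $J\subset I$ in $\dD_n$,
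\begin{equation}\label{star}
|\Delta(I,J)|\le C\,b(t_I)\big(d(J_-)+b(t_I)|J|^\beta\big)|J|^{\beta+\varepsilon}(L_n+Y_J+\zeta_J).
\end{equation}
Then {\bf(S1)} and {\bf(S2)} hold almost surely, with $D\le C$.
\end{lemma}

\begin{proof}
Take $p=\max\{4,2/\varepsilon\}$, so that $\sum_{J\in\dD_n}|J|^{\varepsilon p}\le2$. Set
\[
U_n=L_n+\Big(\sum_{J\in\dD_n}|J|^{\varepsilon p}Y_J^p\Big)^{1/p},\qquad\tilde U_n=\Big(\sum_{J\in\dD_n}|J|^{\varepsilon p}\zeta_J^p\Big)^{1/p}.
\]
Then {\bf(S1)} holds with $Z_n=1+C(U_n+\tilde U_n)$. The sequence $(U_n)$ is stationary and ergodic, and $\EE U_n^2\le C$ by \eqref{kolm} and \eqref{Y}. Birkhoff's theorem therefore bounds the limit of the averages of $U_n^2$ by $C$.

The variable $\tilde U_n$ is $\fF_{n+1}$-measurable, and $\EE[\tilde U_n^4|\fF_n]\le C$. Thus $\tilde U_n^2-\EE[\tilde U_n^2|\fF_n]$ is a martingale difference sequence bounded in $L^2$, and its averages tend to zero almost surely. Since $\EE[\tilde U_n^2|\fF_n]\le C$, condition {\bf(S2)} follows.
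\end{proof}

We will use a change of time scale. For $\tau>0$, the function $u(\tau\,\cdot)$ solves \eqref{eq} with $\tau A$, $\tau F$ and the fBm $B(\tau\,\cdot)$, whose covariance operator is $\tau^{2H}Q$. This multiplies $\gamma$, $\Lambda$ and $\chi$ by $\tau$, multiplies $\sigma$ by $\tau^H$, and leaves $N$ unchanged. All assertions of Theorem \ref{main} are invariant under it.

\begin{proof}[Proof of Theorem \ref{main}(i)]
We may assume $\sigma=1$ and $\bB=\{u_0\}$ with $u_0\ne0$. Let $a_{I,J}$ be the integrand in \eqref{Delta}. It is $\fF_{m_J}$-measurable. On $J_+$, the functions $\varphi^{J_+}$, $\varphi^J$ and $\varphi^I$ have norm at most $b(m_J)$, and
\[
\|\varphi^{J_+}(r)-\varphi^J(r)\|\le\|v(m_J)-\varphi^J(m_J)\|=d(J_-).
\]
So $\|a_{I,J}\|_\infty\le4b(t_I)d(J_-)$ by \eqref{flip}.

An interval $J\in\dD_n$ of length $2^{-k}$ lies in $k+1$ intervals $I\in\dD_n$. By Lemma \ref{gauss}, the family $\zeta_J=(k+1)^{-1}\sum_{I\supset J}|\zeta(a_{I,J})|$ is admissible. The same lemma gives \eqref{star}, since $(k+1)|J|^H\le C|J|^{\beta+\varepsilon}$. Lemma \ref{lln} and Theorem \ref{path} now yield $\chi(\{u_0\})\le-\gamma+C$.
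\end{proof}

For part (ii) we need \eqref{star} for all initial conditions in a ball at once. We prepare this with three lemmas, in which $\gamma>0$ and $\eta=1/\Lambda$.

\begin{lemma}\label{cover}
The image under $\Psi_{s,s+\eta}$ of a ball of radius $M$ can be covered by $9^N$ balls of radius $M/2$.
\end{lemma}

\begin{proof}
Let $P_N$ project onto the first $N$ eigenvectors. The remaining eigenvalues exceed $12\Lambda$, so the mild equation and \eqref{contr} give
\[
\|({\rm id}-P_N)(\Phi_\eta x-\Phi_\eta y)\|\le\big(e^{-12}+\tfrac1{12}\big)\|x-y\|.
\]
As $e^{\gamma\eta}\le e$, the map $({\rm id}-P_N)\Psi_{s,s+\eta}$ is $\frac14$-Lipschitz. The map $P_N\Psi_{s,s+\eta}$ sends the given ball into an $N$-dimensional ball of radius $M$. The latter is covered by $9^N$ balls of radius $M/4$.
\end{proof}

\begin{lemma}\label{short}
Let $I=[s,t]$ with $|I|\le\eta$. Let $X,X'\in V^2$ have norm at most $M$, and assume $c_{D^2G}e^{-\gamma s}M\le1$. Then
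\[
\Big|\int_I\big(f_r(\Psi_{s,r}X)-f_r(\Psi_{s,r}X'),d\omega\big)\Big|\le CM\|X-X'\|\,\hol\omega_{\beta',I}|I|^{\beta'}.
\]
\end{lemma}

\begin{proof}
Put $q(x,z)=G(x)^*(x-z)$, $U(r)=\Phi_{r-s}(e^{-\gamma s}X)$ and $U'(r)=\Phi_{r-s}(e^{-\gamma s}X')$. The integrand is $e^{2\gamma r}(q(U)-q(U'))$. Both $U$ and $U'$ stay in the ball of radius $M'=e^{-\gamma s}M$. On this ball, $\|Dq\|\le CM'$ and $\|D^2q\|\le C(1+c_{D^2G}M')\le C$. The mean value theorem and Lemma \ref{local}(a) give
\begin{align*}
\|q(U)-q(U')\|_{\beta,\beta,I}&\le CM'\|U-U'\|_{\beta,\beta,I}+C\|U-U'\|_{\infty,I}\big(\|U\|_{\beta,\beta,I}+\|U'\|_{\beta,\beta,I}\big)\\
&\le Ce^{-2\gamma s}M\|X-X'\|.
\end{align*}
Since $\gamma|I|\le1$, multiplication by $e^{2\gamma r}$ increases this norm by a factor of at most $Ce^{2\gamma s}$. Apply \eqref{dyoung}.
\end{proof}

\begin{lemma}\label{chain}
Let $\sigma^2=1/N$. For $J\in\dD_n$, write $m=m_J$ and $h=|J|/2$, let $M$ be the smallest integer power of $2$ with $M\ge b(m)$, and put
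\[
\iI(X)=\int_m^{m+h}\big(f_r(\Psi_{m,r}X),dB(r)\big).
\]
There is an admissible family $(\zeta_J)$ such that, almost surely on the event $\{c_{D^2G}e^{-\gamma m}M\le1\}$, all $X,X'\in V^2$ of norm at most $M$ satisfy
\begin{equation}\label{modulus}
|\iI(X)-\iI(X')|\le CM\big(\|X-X'\|+Mh\big)h^{\beta+\varepsilon}(L_n+Y_J+\zeta_J).
\end{equation}
\end{lemma}

\begin{proof}
Let $m_j=m+j\eta$, and let $k$ be the largest integer with $m_k<m+h$. The intervals $I_j=[m_j,m_{j+1}\wedge(m+h)]$, $0\le j\le k$, partition $J_+$ and have length at most $\min\{\eta,h\}$. Put
\[
\iI_j(X)=\int_{m_j}^{m+h}\big(f_r(\Psi_{m_j,r}X),dB(r)\big).
\]

\emph{Step 1: nets.} Let $\bB_M$ be the closed ball of radius $M$ about $0\in V$. Starting from $\nN_0=\{0\}$ and iterating Lemma \ref{cover}, we obtain sets $\nN_j$ of at most $9^{Nj}$ points such that every point of $\Psi_{m,m_j}\bB_M$ lies within $2^{-j}M$ of $\nN_j$. Projecting onto $\bB_M$, we may assume $\nN_j\subset\bB_M$. We fix one such choice for each of the countably many values of $M$. The nets are then $\fF_m$-measurable.

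For $1\le j\le k$, there are at most $16\cdot9^{4Nj}$ pairs of points $X^1,X^2$ in $(\nN_j\cup\Psi_{m_{j-1},m_j}\nN_{j-1})^2$. Apply Lemma \ref{gauss} to the integrand $a$ of each difference $\iI_j(X^1)-\iI_j(X^2)$. Let $\zeta_J$ be the maximum of $j^{-1/2}|\zeta(a)|$ over all $j$ and all pairs, with $\zeta_J=0$ if $k=0$. By \eqref{flip},
\begin{equation}\label{netbound}
|\iI_j(X^1)-\iI_j(X^2)|\le4M\|X^1-X^2\|\,h^H\sqrt j\,(Y_J+\zeta_J).
\end{equation}
Since $\sigma^2=1/N$, we have for $x\ge9$
\[
\PP(\zeta_J>x\,|\,\fF_m)\le\sum_{j\ge1}16\sqrt2\cdot9^{4Nj}e^{-Njx^2/4}\le Ce^{-x^2/8}.
\]
So $(\zeta_J)$ is admissible.

\emph{Step 2: chaining.} Let $l=\log_2(1/h)\ge1$, and note that $lh^{\beta'}\le Ch^{\beta+\varepsilon}$. By Lemma \ref{short}, the intervals $I_j$ with $j<l$ contribute at most $ClM\|X-X'\|L_nh^{\beta'}$ to $|\iI(X)-\iI(X')|$. This proves \eqref{modulus} if $k<l$.

Suppose $k\ge l$. Write $X_j=\Psi_{m,m_j}X$, and choose $\pi_j\in\nN_j^2$ within $2^{-j}M$ of $X_j$. Define $X_j'$ and $\pi_j'$ in the same way. The flow property gives
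\begin{align*}
\iI_l(X_l)-\iI_l(\pi_l)={}&\sum_{j=l}^k\int_{I_j}\big(f_r(\Psi_{m_j,r}X_j)-f_r(\Psi_{m_j,r}\pi_j),dB\big)\\
&+\sum_{j=l+1}^k\big(\iI_j(\pi_j)-\iI_j(\Psi_{m_{j-1},m_j}\pi_{j-1})\big).
\end{align*}
We estimate the first sum by Lemma \ref{short}. For the second we use \eqref{netbound} and $\|\pi_j-\Psi_{m_{j-1},m_j}\pi_{j-1}\|\le3\cdot2^{-j}M$. Since $\sum_{j\ge l}\sqrt j\,2^{-j}\le Clh$, we get
\[
|\iI_l(X_l)-\iI_l(\pi_l)|\le CM^2h\cdot lh^{\beta'}(L_n+Y_J+\zeta_J).
\]
The same bound holds for $X'$. Finally $\|\pi_l-\pi_l'\|\le\|X-X'\|+2Mh$, so \eqref{netbound} bounds $|\iI_l(\pi_l)-\iI_l(\pi_l')|$ by the right-hand side of \eqref{modulus}. Adding these estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
It suffices to consider the countably many balls $\bB$ of integer radius. The hypothesis, together with $\gamma\le\Lambda$ and $C_H\ge1$, gives $\sigma\eta^H\le1$. Apply Lemma \ref{crude} on the intervals $[k\eta,(k+1)\eta]$. Birkhoff's theorem and \eqref{kolm} give, almost surely,
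\begin{equation}\label{first}
\limsup_{t\to\infty}\frac{\log b(t)}t\le\frac C\eta\big(\sigma\eta^H+\sigma^2\eta^{2H}\big)\le C\sigma\Lambda^{1-H}.
\end{equation}
This is the first of the two bounds.

For the second, rescale time so that $N\sigma^2=1$. If $C_H$ is at least the last constant in \eqref{first}, then $e^{-\gamma t}b(t)\to0$ almost surely. Hence the event in Lemma \ref{chain} occurs for all $J\in\dD_n$ once $n$ is large. For every $u_0\in\bB$, we have $\Delta(I,J)=\iI(X)-\iI(X')$ with
\[
X=(v(m_J),\varphi^I(m_J)),\qquad X'=(\varphi^J(m_J),\varphi^I(m_J)).
\]
Both points have norm at most $M\le2b(t_I)$, and $\|X-X'\|=d(J_-)$. So \eqref{modulus} implies \eqref{star}. Lemma \ref{lln} and Theorem \ref{path} give $\chi(\bB)\le-\gamma+C$. In the original time scale this reads $\chi(\bB)\le-\gamma+C(N\sigma^2)^{1/(2H)}$.
\end{proof}

\begin{remark}
In part (i) the exceptional set may depend on $u_0$. In part (ii) it does not, but $N$ and $\Lambda$ appear. We do not know whether they can be removed from the uniform statement.
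\end{remark}

\section{Comparison with the deterministic equation}\label{s5}

By \eqref{contr}, the deterministic equation decays at rate $\gamma$. Theorem \ref{main}(ii) recovers this rate, uniformly on bounded sets, up to an error $O(\sigma^{1/H})$ as $\sigma\to0$. The rate in \cite[Theorem 7]{DGNS} is
\[
\rho^*=\lambda-\frac{c_Sc_{DF}\,\mu\,e^{\lambda\mu}}{(1-c_Sc_{DF}\mu)D_\mu},
\]
where $\mu$ is a free parameter and $D_\mu\le\mu$ is a lower bound for the asymptotic mean spacing of the stopping times. It is always below $\lambda_1-c_{DF}$. The explicit estimate of $D_\mu$ given there costs at least a multiple of $\mu+\sigma\mu^{H-1}$, hence of $\sigma^{1/(2-H)}$.

The gain from using $\gamma$ can also be large. Let $A$ be the Dirichlet Laplacian on a bounded domain and $F(u)=g\circ u$, with $g$ Lipschitz, $g(0)=0$ and $g'\le\ell<\lambda_1$. Then $\gamma=\lambda_1-\ell$ is admissible. Every solution decays exponentially, almost surely, as soon as $C_H\sigma^{1/H}<\lambda_1-\ell$, however negative $g'$ may be.

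It remains to show that a loss of order $\sigma^{1/H}$ does occur. Let $V=\RR^2$ with coordinates $u=(p,q)$, and let $\lambda,L>0$. Define
\begin{equation}\label{example}
\begin{gathered}
A=-\lambda\,{\rm id},\qquad F=L({\rm id}-\nabla\psi),\qquad\psi(p,q)=\tfrac1{10}\big((p-2q)_+^2+(q-2p)_+^2\big),\\
G(u)w=(w,e_1)\,(p,-q),\qquad B^H=\sigma\beta^He_1.
\end{gathered}
\end{equation}
The map $\nabla\psi$ is continuous and piecewise linear, and its Jacobians are symmetric with eigenvalues in $[0,9/5]$. So {\bf(A1)}--{\bf(A3)} hold with $c_{DF}=L$ and $c_{DG}=1$. We have $N=2$, and $\gamma=\lambda-L$ is admissible.

\begin{theorem}\label{sharp}
For the equation \eqref{example} with $0<\sigma\le L^H$, and every $u_0$ with positive coordinates, almost surely
\[
\liminf_{t\to\infty}\frac1t\log\|u(t)\|\ge-\gamma+\frac{\sigma^{1/H}}{20}.
\]
\end{theorem}

\begin{proof}
For $\xi\ge0$, put
\[
g(\xi)=\tfrac15(e^\xi-2)_+(2+e^{-\xi}),\qquad k(\xi)=\tfrac15(e^\xi-2)_+(2-e^{-\xi}).
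\]
Extend $g$ as an odd function and $k$ as an even function. Then
\begin{equation}\label{gk}
k\ge\tfrac35|g|,\qquad|\xi|\le\log2+\tfrac54|g(\xi)|.
\end{equation}
In the positive quadrant, with $\xi=\log(p/q)$, the chain rule turns \eqref{eq} into
\[
d\xi=-Lg(\xi)\,dt+2\sigma\,d\beta^H,\qquad d\log(pq)=(-2\gamma+Lk(\xi))\,dt.
\]
This system does not explode, because $\xi g(\xi)\ge0$. By uniqueness, it describes $u$ for all times. Since $\|u\|^2\ge2pq$, the first inequality in \eqref{gk} gives
\begin{equation}\label{lower}
\log\|u(T)\|\ge\tfrac12\log(2p_0q_0)-\gamma T+\tfrac3{10}L\int_0^T|g(\xi(r))|\,dr.
\end{equation}

Let $\tau=(2/\sigma)^{1/H}$. The equation for $\xi$ and the second inequality in \eqref{gk} give
\[
2\sigma|\beta^H(s+\tau)-\beta^H(s)|\le2\log2+\tfrac54\big(|g(\xi(s))|+|g(\xi(s+\tau))|\big)+L\int_s^{s+\tau}|g(\xi(r))|\,dr.
\]
Integrate over $s\in[0,T-\tau]$ and divide by $T$. By the ergodic theorem, the left-hand side tends almost surely to $2\sigma\tau^H\sqrt{2/\pi}=4\sqrt{2/\pi}$. Hence
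\[
\big(\tfrac52+L\tau\big)\liminf_{T\to\infty}\frac1T\int_0^T|g(\xi(r))|\,dr\ge4\sqrt{2/\pi}-2\log2>\tfrac95.
\]
Since $\sigma\le L^H$, we have $L\tau\ge2$, and so $\frac52+L\tau\le\frac94L\tau$. By \eqref{lower}, the lower limit of $T^{-1}\log\|u(T)\|$ is at least $-\gamma+\frac6{25\tau}$. Finally, $\tau\le4\sigma^{-1/H}$.
\end{proof}

Fixing $\lambda>L$ and letting $\sigma\to0$ shows that the power $1/H$ cannot be increased in either part of Theorem \ref{main}, even for a single equation. Moreover, given $\gamma>0$ and $\sigma>(20\gamma)^H$, the choice $L=\sigma^{1/H}$, $\lambda=L+\gamma$ produces solutions that grow exponentially. On the other hand, if $\sigma<(\gamma/C_H)^H$, then for every equation satisfying {\bf(A1)}--{\bf(A3)} and \eqref{diss}, each solution decays exponentially almost surely. The stability threshold of this class of equations is therefore $\gamma^H$, up to constants depending only on $H$.

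\end{document}
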